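\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\PB}{\operatorname{PB}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{Numerical index one cannot be characterised without operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B04, 47A12; Secondary 46B20, 03E15, 03C75}
\keywords{numerical index one, iterated duals, tree space, coanalytic set, JB$^*$-triple}

\begin{abstract}
We prove that no condition on the elements of a Banach space and of its iterated duals, even one with infinitely many quantifiers, is equivalent to numerical index one. We also prove that the separable spaces with numerical index one form a complete coanalytic class. In these two precise senses, the characterisation problem posed by Kadets, Mart\'in and Pay\'a in 2006 has a negative answer.
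\end{abstract}

\maketitle

\section{Introduction}

A Banach space has numerical index one when the norm of every operator on it can be read off from the numerical range. Let $X$ be a non-zero Banach space over $\K=\mathbb{R}$ or $\mathbb{C}$, with closed unit ball $B_X$ and unit sphere $S_X$. The \emph{numerical radius} of an operator $T\in L(X)$ and the \emph{numerical index} of $X$ are
\begin{gather*}
v(T)=\sup\{|x^*(Tx)| : x\in S_X,\ x^*\in S_{X^*},\ x^*(x)=1\},\\
n(X)=\inf\{v(T): T\in L(X),\ \|T\|=1\}.
\end{gather*}
In the complex case $n(X)$ is never smaller than $1/\e$ (see \cite{DMPW}).\smallskip

In many classes of spaces, the equality $n(X)=1$ can be tested without looking at operators. McGregor \cite{McG} showed that in finite dimensions it holds exactly when $|x^*(x)|=1$ for all extreme points $x$ of $B_X$ and $x^*$ of $B_{X^*}$. For spaces with the Radon--Nikod\'ym property, and for spaces not containing $\ell_1$, it is equivalent to the alternative Daugavet property, which is a condition on slices of the unit ball \cite{LMP,MO,AKMMS}. For C$^*$-algebras it means commutativity \cite{Hur}. Li, Liu and Peralta \cite{LLP}, completing the work in \cite{CP}, have recently extended this to all JB$^*$-triples. It follows that a JB$^*$-triple has numerical index one if and only if its dual satisfies McGregor's condition.\smallskip

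No such test is known for general Banach spaces. The alternative Daugavet property is necessary but not sufficient \cite{MO}, and lushness is sufficient \cite{BKMW} but not necessary \cite{KMMS}. Kadets, Mart\'in and Pay\'a call the following ``the guiding open question'' on spaces with numerical index one \cite[Problem 11]{KMP}:
\begin{quote}
\emph{Find necessary and sufficient conditions for a Banach space to have numerical index $1$ which do not involve operators.}
\end{quote}

We show that there are no such conditions. To make this a mathematical statement, we call a condition \emph{elementary} if it speaks about elements of $X,X^*,X^{**},\dots$, their norms and their evaluations on one another. Infinite conjunctions and quantifiers over infinite families of elements are allowed (the definition is given below). All the geometric conditions just mentioned are elementary. Theorem~\ref{t main} says that, for any set of elementary conditions, there are two Banach spaces $X$ and $Y$ which these conditions do not distinguish, and yet
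\[
n(X)=1\qquad\text{and}\qquad n(Y)\leq 1/\e .
\]
Moreover, $X$ and $Y$ are isomorphic and have isometric duals and isometric ultrapowers.\smallskip

The spaces in this theorem must in general be large, because an operator on a space of prescribed density can be disguised as a family of vectors, namely its values on a dense set. For separable spaces we therefore ask a different question, whether numerical index one is a Borel property, as the Daugavet property is \cite{LMR}. Theorem~\ref{t separable} shows that it is not. Thus no $\varepsilon$--$\delta$ condition that can be checked on a dense sequence characterises it.\smallskip

We close by observing that the condition $n(X^*)=1$ \emph{is} elementary (Proposition~\ref{p dual}). An operator-free test is therefore available in every class where $n(X)=1$ implies $n(X^*)=1$, which is the implication that \cite{LLP} establishes for JB$^*$-triples.\smallskip

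Both theorems come from one construction, in which the numerical index compares the ranks of two trees. Several of its ingredients are classical. Lemma~\ref{l diagonal} builds on the fact that $C[0,1]$ is uncomplemented among functions with a dense set of jumps (cf.\ \cite{FS,Dit}), and on the use of diagonal atoms and Baire category for the Daugavet equation (cf.\ \cite{FS,WW}). Obtaining numerical index one by adding a copy of $c_0$ is a device from \cite{BKMW}. Tree spaces are a standard tool for proving non-Borelness \cite{Bos}, and Proposition~\ref{p composition} is a composition argument in the style of Feferman and Vaught \cite{FV}.

\subsection*{Background: trees, jumps and elementary conditions}\ \smallskip

\noindent We write $\T=\{\omega\in\K:|\omega|=1\}$, $\N=\{0,1,\dots\}$ and $c_0=c_0(\N)$. We shall use Lumer's formula (see \cite[\S 2]{KMP})
\begin{equation}\label{eq Lumer}
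v(T)=\max_{\omega\in\T}\ \lim_{t\to0^+}\frac{\|\Id+t\omega T\|-1}{t},
\end{equation}
and its consequence
\begin{equation}\label{eq aDE}
v(T)=\|T\|\iff \max_{\omega\in\T}\|\Id+\omega T\|=1+\|T\| .
\end{equation}
We also need that $n(X\oplus_\infty Z)=\min\{n(X),n(Z)\}$ \cite[Proposition 1]{MP}.\smallskip

Let $V$ be a Banach space and let $(\psi_i)_{i\in N}$ be a family in $B_{V^*}$ with $\|y\|=\sup_i|\psi_i(y)|$ for all $y\in V$. Unless we say otherwise, the family is all of $B_{V^*}$. Put $\Gamma=N\times\N$, define an isometry $j:V\to\ell_\infty(\Gamma)$ by $(jy)(i,m)=\psi_i(y)$, and set
\[
\widehat V=c_0(\Gamma)+j(V)\subseteq\ell_\infty(\Gamma).
\]
Each $\psi_i$ is repeated infinitely often, so $\|u+jy\|\geq\|y\|$ for $u\in c_0(\Gamma)$. Hence $p(u+jy)=y$ defines a quotient map $p:\widehat V\to V$, and $\widehat V$ is isomorphic to $c_0(\Gamma)\oplus V$. Since $c_0(\Gamma)$ is an $M$-ideal in $\ell_\infty(\Gamma)$, and hence in $\widehat V$, we have $\widehat V^*=\ell_1(\Gamma)\oplus_1V^*$ isometrically. Finally, $n(\widehat V)=1$ (see \cite[Theorem 2.4]{BKMW}, or the first case in the proof of Theorem~\ref{t trees}$(b)$).\smallskip

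A \emph{tree} is a non-empty set $\cT$ of finite sequences which is closed under taking initial segments. We write $|s|$ for the length of $s$ and $s|k$ for its initial segment of length $k$. A tree is \emph{tall} if it has elements of every length, and \emph{well-founded} if it has no infinite branch. A well-founded tree has the usual ordinal rank $\rk(\cT)$, and $\rk(\cT)<\kappa^+$ if $\cT$ has at most $\kappa$ elements, with $\kappa$ infinite. For the other trees we put $\rk(\cT)=\infty$, which exceeds all ordinals. A \emph{homomorphism} $\theta:\cS\to\cT$ is a map which preserves lengths and satisfies $\theta(s|k)=\theta(s)|k$. If one exists, then $\rk(\cS)\leq\rk(\cT)$. For an infinite ordinal $\alpha$, the finite strictly decreasing sequences in $\alpha$ form a tall well-founded tree $\cT_\alpha$ of rank $\alpha$ and cardinality $|\alpha|$.\smallskip

Let $V_\cT$ be the completion of $c_{00}(\cT)$, with unit vectors $e_s$, under the norm
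\[
\|y\|=\sup\Big\{\sum_{s\in I}|y(s)| : I\subseteq\cT\text{ is an antichain}\Big\}.
\]
Along a chain this is the supremum norm. The formula $q_\cT e_s=e_{|s|}$ defines a contraction $q_\cT:V_\cT\to c_0$, because the levels of $\cT$ are antichains. We need three properties of these spaces.
\begin{enumerate}[$(1)$]
\item If $\cT$ is tall, then $q_\cT$ is a quotient map. Indeed, the image of the unit ball contains all finitely supported elements of $B_{c_0}$.
\item A homomorphism $\theta:\cS\to\cT$ induces a contraction $U:V_\cS\to V_\cT$, $Ue_s=e_{\theta(s)}$, with $q_\cT U=q_\cS$. Indeed, preimages of antichains are antichains.
\item If $\cT$ is well-founded, then every operator from a $C(K)$-space into $V_\cT$ is compact. To see this, write $V_\cT=\K\oplus_\infty(\bigoplus_iV_{\cT(i)})_{\ell_1}$, where the $\cT(i)$ are the trees above the elements of length one. The Schur property passes to $\ell_1$-sums, so by induction on the rank $V_\cT$ has it. An operator from $C(K)$ into a space containing no copy of $c_0$ is weakly compact \cite{Pel}, and weakly compact subsets of a Schur space are compact.
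\end{enumerate}
We put $Z_\cT=\widehat{V_\cT}$ and $Q_\cT=q_\cT\, p:Z_\cT\to c_0$.\smallskip

For a countable set $A\subseteq(0,1)$ and a finite-dimensional space $E$, let $D_A(E)$ be the closed linear span, in the supremum norm, of $C([0,1],E)$ and the functions $\chi_{[a,1]}\xi$, with $a\in A$ and $\xi\in E$. This space is separable. Its elements are right continuous, have left limits, and are continuous at every point outside $A$. Their jumps $\Delta_af=f(a)-f(a-)$ form a $c_0$-family indexed by $A$. The algebra $D_A=D_A(\K)$ equals $C(K_A)$, where $K_A$ is the ordered compact space obtained from $[0,1]$ by splitting each point of $A$ in two. We shall also use the peak functions
\[
h_{t,n}(s)=\max\{0,1-n|s-t|\}\qquad(s,t\in[0,1]).
\]

We now define elementary conditions. Write $X^{(k)}$ for the $k$th dual of $X=X^{(0)}$, and use the same notation for iterated adjoints. Each variable has an \emph{order} $k\in\N$ and ranges over $X^{(k)}$. The \emph{atomic formulas} are
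\[
\|\alpha_1x_1+\dots+\alpha_mx_m\|=c\qquad\text{and}\qquad x'(x)=c,
\]
where $\alpha_i$ and $c$ are scalars, $x_1,\dots,x_m$ have the same order, and the order of $x'$ exceeds that of $x$ by one. \emph{Formulas} are built from these by negation, by conjunction of an arbitrary set of formulas, and by existential quantification over an arbitrary set of variables. An \emph{elementary condition} is a formula without free variables.\smallskip

Disjunctions and universal quantifiers are obtained by negation. Quantifiers over scalars, and arbitrary relations between norms and evaluations, are obtained from infinite disjunctions and conjunctions. One can therefore speak of the canonical embeddings, of extreme and denting points, of slices and convex hulls, and of closures in the norm, weak and weak$^*$ topologies. We do not allow quantifiers over arbitrary subsets of a space, since in a direct sum these would range over graphs of operators.\smallskip

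Given operators $P:G\to c_0$ and $Q:Z\to c_0$, with $Q$ surjective, their \emph{pullback} is
\[
\PB(P,Q)=\{(g,z)\in G\oplus_\infty Z: Pg=Qz\}.
\]
An elementary condition sees only a bounded amount of information about $Q$, however large $Z$ may be.

\begin{proposition}\label{p composition}
Let $\sC$ be an elementary condition. One can assign to each surjective operator $Q:Z\to c_0$ an element $\tau_\sC(Q)$ of a set which depends only on $\sC$, with the following property. If $\tau_\sC(Q)=\tau_\sC(Q')$, then for every operator $P:G\to c_0$ the space $\PB(P,Q)$ satisfies $\sC$ if and only if $\PB(P,Q')$ does.
\end{proposition}

\begin{proof}
The space $X=\PB(P,Q)$ is the kernel of the surjection $(g,z)\mapsto Pg-Qz$. By taking adjoints repeatedly, we represent each element of $X^{(k)}$ by a pair $(g,z)\in G^{(k)}\times Z^{(k)}$, as follows.
\begin{enumerate}[$\bullet$]
\item For even $k$, the pairs which occur are those with $P^{(k)}g=Q^{(k)}z$, and the norm is $\max\{\|g\|,\|z\|\}$.
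\item For odd $k$, all pairs occur, and the element represented by $(g,z)$ has norm
\[
\inf\big\{\|g+P^{(k)}w\|+\|z-Q^{(k)}w\| : w\in c_0^{(k)}\big\}.
\]
\item The element of $X^{(k+1)}$ represented by $(g_1,z_1)$ takes the value $g_1(g)+z_1(z)$ at the element of $X^{(k)}$ represented by $(g,z)$.
\end{enumerate}

Let $\sC$ be any formula, with free variables $x_i$ of orders $k_i$, and let $\bar z=(z_i)$ with $z_i\in Z^{(k_i)}$. We define $\tau_\sC(Q,\bar z)$ by recursion on $\sC$.
\begin{enumerate}[$(i)$]
\item For $\|\sum\alpha_ix_i\|=c$, with variables of order $k$, it is the number $\|\sum\alpha_iz_i\|$ if $k$ is even, and the function $w\mapsto\|\sum\alpha_iz_i-Q^{(k)}w\|$ on $c_0^{(k)}$ if $k$ is odd.
\item For $x_i(x_l)=c$, it is $z_i(z_l)$.
\item For a negation, it is the value assigned to the negated formula. For a conjunction, it is the family of values assigned to the conjuncts.
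\item For $\exists(x_i)_{i\in I}\,\sC'$, it is the set of all pairs
\[
\Big(\big(Q^{(k_i)}z_i\big)_{i\in I,\ k_i\text{ even}}\,,\ \tau_{\sC'}\big(Q,\bar z,(z_i)_{i\in I}\big)\Big),
\qquad (z_i)_{i\in I}\in\prod_{i\in I}Z^{(k_i)} .
\]
\end{enumerate}
By induction, the values of $\tau_\sC$ lie in a set which depends only on $\sC$.

Suppose that $(\bar g,\bar z)$ and $(\bar g,\bar z')$ represent values of the free variables for $\PB(P,Q)$ and $\PB(P,Q')$, respectively, and that $\tau_\sC(Q,\bar z)=\tau_\sC(Q',\bar z')$. We claim that $\sC$ has the same truth value in both cases. For atomic formulas this follows from the description of the duals, and the claim clearly passes to negations and conjunctions.

In case $(iv)$, let $(g_i,z_i)_{i\in I}$ represent witnesses for $\PB(P,Q)$. Some family $(z'_i)_{i\in I}$ produces the same pair in $(iv)$ as $(z_i)_{i\in I}$. Equality of the first entries shows that each $(g_i,z_i')$ represents an element of $\PB(P,Q')^{(k_i)}$. Equality of the second entries and the induction hypothesis show that these elements are witnesses. The converse is symmetric. The proposition is the claim for formulas without free variables.
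\end{proof}

\section{The numerical index of spaces built on two trees}

Our aim in this section is to construct spaces whose numerical index depends on a comparison of two trees, and to deduce the main theorems. The analytic point is the following lemma. It says that an operator which almost removes a dense set of jumps has no diagonal part at a typical point.

\begin{lemma}\label{l diagonal}
Let $B\subseteq A$ be countable dense subsets of $(0,1)$, and let $R:D_B\to D_A$ be an operator such that $(\|\Delta_bR\|)_{b\in B}\in c_0(B)$. Then
\[
\lim_{n\to\infty}(Rh_{t,n})(t)=0
\]
for all $t$ in a residual subset of $[0,1]$.
\end{lemma}

\begin{proof}
Put $\Omega=(0,1)\setminus A$. Its points are not split in $K_B$, so we also regard them as points of $K_B$. For $t\in\Omega$, let $\nu_t$ be the measure on $K_B$ which represents $h\mapsto(Rh)(t)$. By dominated convergence,
\[
m(t):=\lim_n(Rh_{t,n})(t)=\nu_t(\{t\}).
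\]
For fixed $n$ the function $t\mapsto(Rh_{t,n})(t)$ is continuous on $\Omega$, so $m$ is Borel.

Each interval $I=[b,b')$ with $b,b'\in B$ corresponds to a clopen subset of $K_B$. The function
\[
t\mapsto|\nu_t|(I)=\sup\{|R(h\chi_I)(t)|:h\in D_B,\ \|h\|\leq1\}
\]
is lower semicontinuous on $\Omega$. A Borel function on a Polish space has a continuous restriction to some dense $G_\delta$ set \cite[8.38]{Kec}. There are only countably many intervals $I$, so there is a residual set $\Omega_0\subseteq\Omega$ on which the restrictions of $m$ and of all these functions are continuous.

Suppose that $m(t_0)\neq0$ for some $t_0\in\Omega_0$. After multiplying $R$ by a scalar, we may assume that $m(t_0)=1$. Choose $I=[b,b')$ containing $t_0$ with $|\nu_{t_0}|(I)<1.1$. Then choose an open interval $I'$ with $t_0\in I'\subseteq I$ such that
\[
|m(t)|>0.9\quad\text{and}\quad|\nu_t|(I)<1.1\qquad(t\in I'\cap\Omega_0).
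\]
For these $t$ we have $|\nu_t|(I\setminus\{t\})<0.2$. Given $c\in B\cap I'$, the function $h=\chi_{[c,b')}$ therefore satisfies
\[
|(Rh)(t)-m(t)h(t)|<0.2\qquad(t\in I'\cap\Omega_0).
\]
So, on the dense subset $I'\cap\Omega_0$ of $I'$, we have $|Rh|<0.2$ to the left of $c$ and $|Rh|>0.7$ to the right of $c$. It follows that $\|\Delta_cR\|\geq\frac12$. This holds for infinitely many $c\in B$, contrary to the hypothesis.
\end{proof}

For the construction, fix a two-dimensional space $E$, an operator $J\in L(E)$ and a number $r>0$ such that
\[
\|J\|=1,\qquad J^2=0,\qquad v(J)\leq r .
\]
The nilpotent shift on $\ell_2^2$ allows $r=\frac12$. To obtain $r=1/\e$ (cf.\ \cite{Gli}), let $E$ be the space of affine functions on $\K$ with the norm $\|g\|=\sup_\zeta|g(\zeta)|\e^{-|\zeta|}$, and let $J_0$ be differentiation. Then $\Id+\lambda J_0$ is translation by $\lambda$, which has norm at most $\e^{|\lambda|}$, so $v(J_0)\leq1$ by \eqref{eq Lumer}. The function $g(\zeta)=\zeta$ shows that $\|J_0\|\geq\e$, and we take $J=J_0/\|J_0\|$.\smallskip

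Let $\Phi$ be a countable dense subset of $S_{E^*}$. Choose pairwise disjoint countable dense sets $A_\phi\subseteq(0,1)$, for $\phi\in\Phi$. Enumerate their union $A$ without repetitions as $(a_k)_{k\in\N}$, and put $\phi_k=\phi$ when $a_k\in A_\phi$. Define
\[
F=D_A(E),\qquad \rho:F\to c_0,\quad \rho f=\big(\phi_k(\Delta_{a_k}f)\big)_k .
\]
We let $J$ act pointwise on $F$. For tall trees $\cS$ and $\cT$ we set
\[
X(\cS,\cT)=\big\{(f,z,z')\in F\oplus_\infty Z_\cT\oplus_\infty Z_\cS:\ Q_\cT z=r\rho f,\ \ Q_\cS z'=\rho(Jf)\big\}.
\]
The next theorem holds for every choice of the norming families that define $Z_\cS$ and $Z_\cT$.

\begin{theorem}\label{t trees}
Let $\cS$ and $\cT$ be tall trees, and let $\kappa=|\cT|^{\aleph_0}$.
\begin{enumerate}[$(a)$]
\item If there is a homomorphism $\cS\to\cT$, then $n(X(\cS,\cT))\leq r$.
\item If $\cT$ is well-founded and $\rk(\cS)\geq\kappa^+$, then $n(X(\cS,\cT))=1$.
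\end{enumerate}
\end{theorem}

\begin{proof}
Write $X=X(\cS,\cT)$, and let $\Gamma$ be the disjoint union of the index sets of $Z_\cT$ and $Z_\cS$. Then
\begin{equation}\label{eq sandwich}
C([0,1],E)\oplus_\infty c_0(\Gamma)\subseteq X\subseteq F\oplus_\infty\ell_\infty(\Gamma).
\end{equation}
An element $x\in X$ thus has values $x(t)\in E$ for $t\in[0,1]$, and $x(\gamma)\in\K$ for $\gamma\in\Gamma$.\smallskip

$(a)$ Let $U:V_\cS\to V_\cT$ be a contraction with $q_\cT U=q_\cS$, and define
\[
T(f,z,z')=(Jf,\ r\,jUpz',\ 0).
\]
This operator maps $X$ into $X$, because $Q_\cT(r\,jUpz')=rQ_\cS z'=r\rho(Jf)$ and $J^2=0$. Constant functions $f$ show that $\|T\|\geq1$. On the other hand,
\[
\|\Id+t\omega T\|\leq\max\{\|\Id+t\omega J\|,\,1+tr\}\qquad(t>0,\ \omega\in\T),
\]
so $v(T)\leq r$ by \eqref{eq Lumer}.\smallskip

$(b)$ Fix $T\in L(X)$ with $\|T\|=1$. For $\phi\in\Phi$ and $t\in[0,1]$, define a linear functional on $E$ by
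\[
m_{\phi,t}(\xi)=\lim_{n\to\infty}\phi\big(T(h_{t,n}\xi)(t)\big).
\]
The limit exists by dominated convergence. We first prove that, for each $\phi\in\Phi$,
\begin{equation}\label{eq scalar}
m_{\phi,t}\in\K\phi\quad\text{for all $t$ in a residual subset of $[0,1]$.}
\end{equation}
Put $B=A_\phi$, and choose $\eta\in S_E$ with $\phi(\eta)=0$. Consider the Banach space
\[
W=\{(f,y)\in F\oplus_\infty V_\cT: q_\cT y=r\rho f\}
\]
and the contraction $\Pi:X\to W$ given by $\Pi(f,z,z')=(f,pz)$. The space $W$ has at most $\kappa$ elements. We shall extend the operator $h\mapsto\Pi T(h\eta)$ from $C[0,1]$ to $D_B$.

For $s\in\cS$ of length $k$, put
\[
x_s=\big(\chi_{[a_k,1]}\eta,\ 0,\ \phi(J\eta)\,je_s\big)\quad\text{if }a_k\in B,\qquad x_s=0\quad\text{otherwise}.
\]
If $a_k\in B$, then $\rho(\chi_{[a_k,1]}\eta)=0$ and $\rho(\chi_{[a_k,1]}J\eta)=\phi(J\eta)e_k$. Hence $x_s\in X$ in all cases. The map
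\[
s\longmapsto\big(\Pi Tx_{s|1},\ \Pi Tx_{s|2},\ \dots,\ \Pi Tx_s\big)
\]
is a homomorphism from $\cS$ onto a tree with at most $\kappa$ elements. That tree has rank at least $\rk(\cS)\geq\kappa^+$, so it has an infinite branch $(w_1,w_2,\dots)$. Put $w_0=\Pi Tx_\emptyset$. For each $l\in\N$ there is then some $s\in\cS$ of length $l$ such that
\begin{equation}\label{eq branch}
\Pi Tx_{s|k}=w_k\qquad(0\leq k\leq l).
\end{equation}

The functions $u=h+\sum\alpha_k\chi_{[a_k,1]}$, where $h\in C[0,1]$ and the sum is over finitely many $k$ with $a_k\in B$, form a dense subspace of $D_B$. The representation is unique, since $\alpha_k=\Delta_{a_k}u$. Define a linear map on this subspace by
\[
\Theta u=\Pi T(h\eta)+\sum\alpha_kw_k\in W .
\]
Given $u$, take $l$ larger than every $k$ in the sum, and take $s$ as in \eqref{eq branch}. Then
\[
\Theta u=\Pi T\Big(u\eta,\ 0,\ \phi(J\eta)\,j\sum\alpha_ke_{s|k}\Big).
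\]
The elements $s|k$ form a chain, so $\|\Theta u\|\leq\max\{\|u\|,\max_k|\alpha_k|\}\leq2\|u\|$. Thus $\Theta$ extends to an operator $(\Theta_1,\Theta_2):D_B\to W$.

As $\cT$ is well-founded, $\Theta_2:D_B\to V_\cT$ is compact. So is $\rho\Theta_1=r^{-1}q_\cT\Theta_2:D_B\to c_0$, and therefore the norms of its coordinates tend to zero. Define $R:D_B\to D_A$ by $Ru=\phi\circ\Theta_1u$. For $a_k\in B$, the functional $\Delta_{a_k}R$ is the $k$th coordinate of $\rho\Theta_1$. Lemma~\ref{l diagonal} now gives
\[
m_{\phi,t}(\eta)=\lim_n(Rh_{t,n})(t)=0
\]
on a residual set. Since $\eta$ spans $\ker\phi$, this proves \eqref{eq scalar}.\smallskip

Now let $\varepsilon>0$, and take $x\in B_X$ with $\|Tx\|>1-\varepsilon$. By \eqref{eq aDE}, it suffices to find $\omega\in\T$ with $\|\Id+\omega T\|>2-\varepsilon$. There are two cases.

Suppose first that $|(Tx)(\gamma)|>1-\varepsilon$ for some $\gamma\in\Gamma$. By \eqref{eq sandwich}, the vectors
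\[
x_\lambda=x+(\lambda-x(\gamma))e_\gamma\qquad(\lambda\in\T)
\]
lie in $B_X$, and $x$ belongs to their convex hull. So one of them satisfies $|(Tx_\lambda)(\gamma)|>1-\varepsilon$. Since $|x_\lambda(\gamma)|=1$, evaluation at $\gamma$ gives the required $\omega$.

Otherwise $\|(Tx)(t_1)\|>1-\varepsilon$ for some $t_1\in[0,1]$. By the density of $\Phi$ and one-sided continuity, there is $\phi\in\Phi$ such that $|\phi((Tx)(t))|>1-\varepsilon$ for all $t$ in a non-empty open interval. By \eqref{eq scalar}, this interval contains a point $t\notin A$ with $m_{\phi,t}=c\phi$ for some $c\in\K$. The affine function
\[
\zeta(\lambda)=\phi((Tx)(t))+c\big(\lambda-\phi(x(t))\big)
\]
has modulus greater than $1-\varepsilon$ at $\phi(x(t))$, which lies in the convex hull of $\T$. Fix $\lambda\in\T$ with $|\zeta(\lambda)|>1-\varepsilon$. Take $\xi\in S_E$ with $\phi(\xi)=1$, and put
\[
x_n=x+h_{t,n}\,(\lambda\xi-x(t))\in X .
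\]
For $t'\in[0,1]$ we have
\[
x_n(t')=(1-h_{t,n}(t'))\,x(t')+h_{t,n}(t')\,\lambda\xi+h_{t,n}(t')\,(x(t')-x(t)).
\]
Since $x$ is continuous at $t$, it follows that $\|x_n\|\to1$. Moreover, $\phi(x_n(t))=\lambda$ and $\phi((Tx_n)(t))\to\zeta(\lambda)$. Hence $\|\Id+\omega T\|\geq1+|\zeta(\lambda)|>2-\varepsilon$ for a suitable $\omega\in\T$.
\end{proof}

When $E$ is the complex Hilbert space $\ell_2^2$, the two outer spaces in \eqref{eq sandwich} are non-commutative JB$^*$-triples, and so have numerical index at most $\frac12$ \cite{LLP}. Part $(b)$ gives spaces with numerical index one between them.\smallskip

We can now prove our main result.

\begin{theorem}\label{t main}
Let $\Sigma$ be any set of elementary conditions. There are Banach spaces $X$ and $Y$ over $\K$ with the following properties:
\begin{enumerate}[$(a)$]
\item $n(X)=1$ and $n(Y)\leq1/\e$.
\item $X$ and $Y$ satisfy exactly the same conditions from $\Sigma$.
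\item $X$ and $Y$ are isomorphic, and $X^*$ and $Y^*$ are linearly isometric.
\item $X$ and $Y$ have linearly isometric ultrapowers.
\end{enumerate}
In particular, no elementary condition is equivalent to numerical index one.
\end{theorem}

\begin{proof}
Take $r=1/\e$. The first-order sentences about a vector space with a predicate for its unit ball can be written as elementary conditions, and we may assume that $\Sigma$ contains them all.

For each infinite ordinal $\alpha$, consider the family $(\tau_\sC(Q_{\cT_\alpha}))_{\sC\in\Sigma}$ given by Proposition~\ref{p composition}. These families lie in a fixed set, while the ordinals form a proper class. Some family therefore occurs for unboundedly many ordinals. Choose two of these ordinals, $\alpha$ and $\beta$, with $\beta\geq(|\alpha|^{\aleph_0})^+$, and put
\[
X_0=X(\cT_\beta,\cT_\alpha),\qquad Y_0=X(\cT_\alpha,\cT_\alpha).
\]
Theorem~\ref{t trees} gives $n(X_0)=1$ and $n(Y_0)\leq1/\e$. Let $M$ be the $c_0$-sum of countably many copies of $X_0\oplus_\infty Y_0$, and set
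\[
X=X_0\oplus_\infty\widehat M,\qquad Y=Y_0\oplus_\infty\widehat M .
\]
Since $n(\widehat M)=1$, statement $(a)$ holds.

For $(b)$, define
\[
G=\{(f,z)\in F\oplus_\infty Z_{\cT_\alpha}:Q_{\cT_\alpha}z=r\rho f\}\oplus_\infty\widehat M,\qquad P(f,z,u)=\rho(Jf).
\]
Up to the order of the summands, $X=\PB(P,Q_{\cT_\beta})$ and $Y=\PB(P,Q_{\cT_\alpha})$. So Proposition~\ref{p composition} applies to every $\sC\in\Sigma$.

For $(c)$, note that $X_0\oplus_\infty M$ and $Y_0\oplus_\infty M$ are both isometric to $M$. Let $\Gamma$ be the index set of $\widehat M$. Then $X$ and $Y$ are both isomorphic to $c_0(\Gamma)\oplus M$, and their duals are both isometric to $\ell_1(\Gamma)\oplus_1M^*$.

Finally, two structures which satisfy the same first-order sentences have isomorphic set-theoretic ultrapowers, by the Keisler--Shelah theorem \cite{She}. By $(b)$, there are thus an ultrafilter $\mathcal U$ and a linear bijection $X^{\mathcal U}\to Y^{\mathcal U}$ which carries $C=(B_X)^{\mathcal U}$ onto $(B_Y)^{\mathcal U}$. The Banach space ultrapower of $X$ is the quotient of $\bigcup_{k\geq1} kC$ by $\bigcap_{k\geq1}k^{-1}C$, normed by the Minkowski functional of $C$, and likewise for $Y$. This proves $(d)$.
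\end{proof}

We turn to separable spaces. Let $\mathrm{SB}$ be the set of non-zero closed subspaces of $C([0,1],\K)$. The sets $\{X:X\cap O\neq\emptyset\}$, with $O$ open, generate a standard Borel structure on it \cite{Bos}. The trees on $\N$ form a compact metrisable space. The well-founded ones form a complete coanalytic subset of it, which in particular is not analytic \cite[27.1 and 32.B]{Kec}. Completeness is understood with respect to Borel reductions.

\begin{theorem}\label{t separable}
The set $\{X\in\mathrm{SB}:n(X)=1\}$ is complete coanalytic. Moreover, every analytic subset of $\mathrm{SB}$ which contains it, and in particular every such Borel subset, also contains a space with numerical index at most $1/\e$.
\end{theorem}

\begin{proof}
There are Borel maps $d_i:\mathrm{SB}\to C[0,1]$ such that $(d_i(X))_i$ is dense in $X$ \cite[12.13]{Kec}. By \eqref{eq aDE}, $n(X)<1$ if and only if there is a sequence $(y_i)$ in $X$ such that $d_i(X)\mapsto y_i$ extends to an operator $T$ with $\|T\|=1$ and $\max_\omega\|\Id+\omega T\|<2$. These requirements involve only the norms of countably many linear combinations, so they are Borel in $(X,(y_i))$. Hence our set is coanalytic.

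Take $r=1/\e$. Let $\cS$ be the tree of finite sequences of zeros, so that $\rk(\cS)=\infty$. For a tree $\cT$ on $\N$, put $\cT^+=\cT\cup\cT_\omega$, where $\omega$ is the first infinite ordinal. This tree is tall, and it is well-founded exactly when $\cT$ is.

Fix countable norming families for $V_\cS$ and for $V_{\N^{<\N}}$. For each subspace $V_{\cT^+}$ of $V_{\N^{<\N}}$, use the restrictions of the second family. The spaces
\[
X_\cT=X(\cS,\cT^+)
\]
are then closed subspaces of the single separable space $X(\cS,\N^{<\N})$, which we embed isometrically in $C[0,1]$. If $\cT$ is well-founded, then $n(X_\cT)=1$ by Theorem~\ref{t trees}$(b)$. If it is not, an infinite branch gives a homomorphism $\cS\to\cT^+$, and $n(X_\cT)\leq1/\e$ by Theorem~\ref{t trees}$(a)$. Both assertions will follow once we know that $\cT\mapsto X_\cT$ is Borel.

Let $x=(f,u+jy,z')\in X_\cT$ and $\delta>0$. Choose a finitely supported $y_1\in V_{\cT^+}$ with $\|y-y_1\|<\delta$. Since $q_{\cT_\omega}$ is a quotient map, there is $y_2\in V_{\cT_\omega}$ with $\|y_2\|<\delta$ and $q_{\cT_\omega}y_2=q_{\cT^+}(y-y_1)$. The vector $(f,u+j(y_1+y_2),z')$ is within $2\delta$ of $x$, and it belongs to $X_{\cT'}$ for some finite tree $\cT'\subseteq\cT$.

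Thus $X_\cT$ meets an open set $O$ if and only if $X_{\cT'}$ does for some finite tree $\cT'\subseteq\cT$. This is an open condition on $\cT$, so the map is Borel.
\end{proof}

We finish by showing that Theorem~\ref{t main} has no analogue for the condition $n(X^*)=1$. This is a standard application of tensor duality (cf.\ \cite{KMMPQ}), recorded here for contrast.

\begin{proposition}\label{p dual}
For a Banach space $X$, the following statements are equivalent:
\begin{enumerate}[$(a)$]
\item $n(X^*)=1$.
\item For all $x\in B_X$, $x^*\in B_{X^*}$ and $\varepsilon>0$, the tensor $x^*\otimes x$ lies in the closed convex hull, for the projective norm, of
\[
C_\varepsilon=\{y^*\otimes y: y\in B_X,\ y^*\in B_{X^*},\ |y^*(y)|>1-\varepsilon\}.
\]
\end{enumerate}
Moreover, $(b)$ is an elementary condition.
\end{proposition}

\begin{proof}
We have $L(X^*)=(X^*\widehat\otimes_\pi X)^*$ and, for $T\in L(X^*)$,
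\[
\max_{\omega\in\T}\|\Id+\omega T\|=\sup\{|y^*(y)|+|(Ty^*)(y)|:y\in B_X,\ y^*\in B_{X^*}\}.
\]
By \eqref{eq aDE}, statement $(a)$ therefore says that every $C_\varepsilon$ is $1$-norming for $L(X^*)$. As $\T C_\varepsilon=C_\varepsilon$, this is equivalent to $(b)$ by the Hahn--Banach theorem.

A finite tensor has projective norm less than $\delta$ precisely when it equals a finite sum $\sum y_i^*\otimes y_i$ with $\sum\|y_i^*\|\|y_i\|<\delta$. Equality of two tensors can be tested by evaluation on $X\times X^*$. Hence $(b)$ is elementary.
\end{proof}

\end{document}
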